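\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\uAss}{\mathsf{uAss}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\uCom}{\mathsf{uCom}}
\newcommand{\PL}{\mathsf{PreLie}}
\newcommand{\Brace}{\mathsf{Brace}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tl}{\triangleleft}
\newcommand{\grt}{\mathfrak{grt}}

\begin{document}

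\title{Deformations of the brace operad and graph cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the deformation cohomology of the operad of brace algebras in terms of Kontsevich's graph complex. Unlike the pre-Lie operad, this operad is not rigid: it has exactly one infinitesimal deformation up to a scalar, which we integrate to an explicit polynomial family of operads, and its next cohomology group consists of two copies of the Grothendieck--Teichm\"uller Lie algebra. The computation is a case of a theorem about all enriched pre-Lie operads, which also accounts for the rigidity of the pre-Lie operad and relates higher brace operads to spaces of long knots.
\end{abstract}

\maketitle

\section*{Introduction}

A brace algebra is a vector space with multilinear operations $\{v;a_1,\ldots,a_n\}$, $n\ge1$, subject to the identities
\begin{multline*}
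\{\{v;a_1,\ldots,a_m\};b_1,\ldots,b_n\}\\
=\sum\{v;b_1,\ldots,\{a_1;b_{i_1+1},\ldots,b_{j_1}\},\ldots,\{a_m;b_{i_m+1},\ldots,b_{j_m}\},\ldots,b_n\},
\end{multline*}
where $0\le i_1\le j_1\le\cdots\le i_m\le j_m\le n$ and $\{a;\}=a$. These operations act on Hochschild cochains and underlie most proofs of the Deligne conjecture. Their operad $\Brace$ is the planar counterpart of the operad $\PL$. Dotsenko and Khoroshkin \cite{DK} proved that the deformation complex of the identity map of $\PL$ is acyclic, and recorded the same for the maps from $\Lie$ and $\PL$ to $\Brace$. They left open the deformation theory of maps out of $\Brace$, where Koszul duality is not available.

Our first goal is to compute the deformation cohomology of the brace operad. Let $\cV$ be the cohomology of Kontsevich's graph complex $\mathrm{GC}_2^2$, with one class of degree zero added. We prove that over the real numbers
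\[
H^\bullet(\Def(\Brace\to\Brace))\cong \widehat S^{\ge2}(\cV[-3])[2]\oplus\widehat S^{\ge2}(\cV[-2])
\]
(Theorem \ref{th:graphs}). In particular, $H^1=0$, the space $H^2$ of infinitesimal deformations is one-dimensional, and $H^3\cong\grt\oplus\grt$. The infinitesimal deformation is unobstructed. We construct a flat family of operads $\Brace_t$ in which the first identity to change is
\[
\{\{v;a,b\};c,d\}=(\text{the usual terms})+t\,\{v;[c,d],[a,b]\},\qquad [a,b]=\{a;b\}-\{b;a\},
\]
and from which every formal deformation of $\Brace$ is induced (Theorem \ref{th:family}).

Our second goal is to explain why the two operads behave so differently. Both are among the operads $\PL_\cC$ attached by Calaque and Willwacher \cite{CW} to Hopf cooperads $\cC$. For every $\cC$, we prove that the deformation theory of $\PL_\cC$ is that of the twisted operad $\Tw(\PL_\cC)$ relative to its natural map to $\Ass$ (Theorem \ref{th:main}). For pre-Lie algebras, this map is equivalent to $\Lie\to\Ass$, which is rigid. For brace algebras, it is Koszul dual to the inclusion $E_1\to E_2$ of little disks operads.

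The passage from little disks to graphs relies on theorems of Willwacher \cite{W} and of Turchin and Willwacher \cite{TW}, and the Koszul duality on a theorem of Fresse \cite{F}; they are stated in Section \ref{sec:brace}. Theorem \ref{th:main} and the construction of $\Brace_t$ do not use them. Our main tool is the bialgebra structure on a cofree coalgebra, which goes back to \cite{GV,GJ,OG} and appears for general Hopf cooperads in \cite{S}. We combine it with two observations: a one-sided version of the twisting differential has an explicit contracting homotopy, and the relevant Hochschild complexes are retracts of their own twisted versions. The first of these is related to the splitting of trees according to the type of the root in \cite{DW2}.

We work over a field $\kk$ of characteristic zero and use \cite{LV} for operadic background. Differentials have degree $+1$, and the shift $[1]$ lowers degrees by one. For species (that is, $\bS$-modules), $\otimes$ is the Cauchy product, $\circ$ is the composition with unit $X$, and $M'(n)=M(n+1)$. Elements of $M(n)$ are viewed as multilinear expressions in variables $x_1,\ldots,x_n$ of degree zero; for example, $\uAss$ is the tensor algebra on $X$. An operad $\cQ$ is connected if $\cQ(0)=0$ and $\cQ(1)=\kk$. For such an operad and an infinitesimal $\cQ$-bimodule $M$ with $M(0)=0$, the deformation complex is the twisted convolution complex
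\[
\Def(\cQ\to M)=\prod_{n\ge1}\Hom_{\bS_n}(\mathrm B\cQ(n),M(n)),
\]
where $\mathrm B\cQ$ is the bar cooperad. It is invariant under quasi-isomorphisms and under operadic suspension. As in \cite{DK}, we keep the counit of $\mathrm B\cQ$, so that for $M=\cQ$ the group $H^1$ consists of homotopy derivations modulo re-scaling.

\section{Bialgebras related to enriched pre-Lie operads}\label{sec:bialg}

Fix a Hopf cooperad $\cC$, that is, a cooperad in unital graded commutative algebras, with finite-dimensional components, zero differential, and $\cC(0)=\cC(1)=\kk$. Coalgebras over $\cC$ form a symmetric monoidal category. For a graded vector space $V$, let
\[
H(V)=\bigoplus_{n\ge0}(\cC(n)\otimes V^{\otimes n})^{\bS_n}=\kk\oplus V\oplus H^{\ge2}(V)
\]
be the cofree coaugmented conilpotent coalgebra. We call $n$ the \emph{length}, denote by $\epsilon$ and $\pi$ the projections onto $\kk$ and $V$, and put $\bar H=\ker\epsilon$. The primitive elements are those of $V$. Coalgebra maps from a conilpotent coalgebra to $H(V)$, and coderivations along such maps, are freely determined by their composites with $\pi$.

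An algebra over the operad $\cP=\PL_\cC$ is a space $V$ with a map $V\otimes H(V)\to V$, $v\otimes h\mapsto v\tl h$, such that $v\tl1=v$ and
\begin{equation}\label{eq:rel}
(v\tl h)\tl h'=v\tl(hh').
\end{equation}
Here the product on $H(V)$ is the unique coalgebra map with
\begin{equation}\label{eq:prod}
\pi(hh')=\pi(h)\tl h'+\epsilon(h)\pi(h').
\end{equation}
This product has the unit $1$. It is associative, since $(hh')h''$ and $h(h'h'')$ are coalgebra maps whose projections agree by \eqref{eq:rel}.

The following fact is known; see \cite{CL} for pre-Lie algebras and \cite{CW,DF} in general. We shall need its proof again in Section \ref{sec:family}.

\begin{theorem}\label{th:free}
If $V$ is the free $\cP$-algebra on $W$, the map $\tl\colon W\otimes H(V)\to V$ is bijective.
\end{theorem}

\begin{proof}
Give $W$ weight one. By \eqref{eq:rel} and induction on weight, the free algebra is spanned by iterated expressions $w\tl h$ with $w\in W$. To see that they are independent, define a space $V$ recursively by $V=W\otimes H(V)$, and put $(w\otimes h)\tl h'=w\otimes hh'$. In weight $n$, the right hand side only uses operations with values in weights less than $n$, so the definition makes sense inductively. If \eqref{eq:rel} holds in weights less than $n$, the product of $H(V)$ is associative in those weights, which gives \eqref{eq:rel} in weight $n$. Thus $V$ is a $\cP$-algebra.
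\end{proof}

Hence $\cP$ is spanned by labelled rooted trees in which a vertex with $m$ children is decorated by $\cC(m)$, and \eqref{eq:rel} is the grafting rule of \cite{CW}. For $\cC=\uCom^*$ and $\cC=\uAss^*$ we get $\PL$ and $\Brace$. We also allow the cooperad with $\cC(n)=0$ for $n\ge2$, for which $H(V)=\kk\oplus V$ and $\cP=\Ass$. For every $\cC$ there is a surjection $\cP\to\Ass$ that sends $v\tl w$ to $vw$ for $w\in V$ and kills the operations $v\tl h$ with $h\in H^{\ge2}$.

More generally, a \emph{bialgebra structure} on a dg operad $\cQ$ is a differential $\partial$ and a product on $H_\cQ=\cC\circ\cQ$ that make it, in the category of dg right $\cQ$-modules, an associative algebra in $\cC$-coalgebras with unit $1$. We require that $\partial$ restrict to the given differential on $\cQ\subset H_\cQ$. The operad $\cP$ has such a structure with $\partial=0$. The commutator of primitive elements is primitive, so a bialgebra structure gives a map $\Lie\to\cQ$. It also gives a map $\uAss\to H_\cQ$ of augmented dg algebras in right $\Lie$-modules. By an \emph{$H_\cQ$-bimodule} we always mean a dg bimodule in the category of right $\cQ$-modules.

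\section{Twisting of enriched pre-Lie operads}

Let $\cQ$ have a bialgebra structure, and let $\alpha$ be a variable of degree $1$. For a dg right $\Lie$-module $M$, put
\[
\widehat M(n)=\prod_{k\ge0}\bigl(M(n+k)\otimes(\kk\alpha)^{\otimes k}\bigr)_{\bS_k}.
\]
Its differential $d$ is the sum of that of $M$ and of the derivation $d\alpha=-\frac12[\alpha,\alpha]$, $dx_i=-[\alpha,x_i]$. The functor $M\mapsto\widehat M$ is exact and takes tensor products to completed tensor products. The complete filtration by the number of copies of $\alpha$ shows that it preserves quasi-isomorphisms.

In $\widehat{H_\cQ}$ we have $d\alpha+\alpha^2=0$, so every $H_\cQ$-bimodule $E$ gives a complex
\[
E^\alpha=(\widehat E,\ d+[\alpha,-]).
\]
Willwacher's twisted operad is $\Tw\cQ=(\widehat\cQ,d+[\alpha,-])$, see \cite{DW1,DK,W}. It has the (completed) bialgebra structure $H_{\Tw\cQ}=H_\cQ^\alpha$, and $E^\alpha$ is an $H_{\Tw\cQ}$-bimodule. For an infinitesimal $\cQ$-bimodule $M$ we define $\Tw M$ by $\Tw(\cQ\oplus M)=\Tw\cQ\oplus\Tw M$, where $\cQ\oplus M$ is the square-zero extension.

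We begin with the computation on which everything else rests. Let $V$ be the free $\cP$-algebra on $\kk\alpha\oplus W\oplus Y$, where $W$ and $Y$ have degree zero, and let $H=H(V)$. Equip $V$, and hence $H$, with the differential
\[
d\alpha=-\alpha\tl\alpha,\qquad dx=x\tl\alpha-\alpha\tl x\quad(x\in W),\qquad dy=y\tl\alpha\quad(y\in Y).
\]
Twisting the algebra $H$ and its right module $V$ gives the differentials
\[
\partial h=dh+[\alpha,h],\qquad \delta v=dv-(-1)^{|v|}v\tl\alpha .
\]

\begin{theorem}\label{th:homotopy}
The complex $(V,\delta)$ is the direct sum of the subcomplex $\kk\alpha$, the subcomplex $Y\tl H\cong Y\otimes(H,\partial)$, and the contractible subcomplex $(\alpha\tl\bar H)\oplus(W\tl H)$. The same holds after completion in $\alpha$.
\end{theorem}

\begin{proof}
The decomposition of the vector space is Theorem \ref{th:free}. We have $\delta(v\tl h)=\delta v\tl h+(-1)^{|v|}v\tl\partial h$, and $\delta\alpha=\delta y=0$, $\delta x=-\alpha\tl x$. Therefore
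\begin{equation}\label{eq:delta}
\begin{gathered}
\delta(\alpha\tl h)=-\alpha\tl\partial h,\qquad \delta(y\tl h)=y\tl\partial h,\\
\delta(x\tl h)=x\tl\partial h-\alpha\tl(xh).
\end{gathered}
\end{equation}
On the other hand, \eqref{eq:prod} gives
\begin{equation}\label{eq:pid}
\pi\partial h=\delta\pi h+\alpha\tl h-\epsilon(h)\alpha .
\end{equation}
Put $s(\alpha\tl h)=-\pi h$ and $s(x\tl h)=s(y\tl h)=0$. By \eqref{eq:delta} and \eqref{eq:pid}, the operator $\delta s+s\delta$ sends $\alpha\tl h$ to $\alpha\tl h-\epsilon(h)\alpha$, sends $x\tl h$ to $\pi(xh)=x\tl h$, and kills $y\tl h$. So it is the projector onto the third subcomplex. All maps involved are homogeneous in $\alpha$, and extend to the completion.
\end{proof}

Following \cite{CW,DW1}, let $\Br\subset\Tw\cP$ be spanned by the trees in which every vertex labelled $\alpha$ has at least two children. Since $H^{\ge2}$ is a right ideal by \eqref{eq:prod}, this is the suboperad generated by $\cP$ and the operations $\alpha\tl h$ with $h$ of length at least two. Equation \eqref{eq:pid} can be written as
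\[
\pi\partial h=\partial\pi h+\alpha\tl h_{\ge2},
\]
where $h_{\ge2}$ is the component in $H^{\ge2}$. Applying it to $xh$ and to $\partial h$ expresses the differentials of the generators through the generators. Thus $\Br$ is a connected dg operad with finite-dimensional components, and it inherits a bialgebra structure. Setting $\alpha=0$ gives a surjection $\Br\to\cP$ that respects the bialgebra structures.

\begin{theorem}\label{th:H}
The map $\uAss\to H_\cQ$ is a quasi-isomorphism for $\cQ=\Tw\cP$, for $\cQ=\Br$, and for $\cQ=\Tw\Br$.
\end{theorem}

\begin{proof}
In the first two cases we show that the cone of the product map $X\otimes H_\cQ\to\bar H_\cQ$ is acyclic; the claim then follows by induction on arity. For $\Tw\cP$, by \eqref{eq:delta} this cone is a shift of the contractible complex of Theorem \ref{th:homotopy} with $Y=0$. For $\Br$, the cone contains the subcomplex $\Br\subset\bar H_{\Br}$, with the graded complement $(X\otimes H_{\Br})[1]\oplus H^{\ge2}_{\Br}$. The component of the differential going from the complement to $\Br$ is $(x\otimes h,h')\mapsto x\tl h+\alpha\tl h'$. It is bijective by the definition of $\Br$, so the cone is acyclic.

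Twisting the quasi-isomorphism $\uAss\to H_{\Br}$ gives a quasi-isomorphism from $H_{\Tw\Ass}=(\widehat{\uAss},d+[\alpha,-])$ to $H_{\Tw\Br}$. So the third case follows from the first one applied to the operad $\Ass$.
\end{proof}

For $\cP=\Brace$, the first half of the following statement is \cite[Th.~9.3]{DW1}.

\begin{corollary}\label{cor:TwBr}
The inclusion $\Br\to\Tw\cP$ and the map $\Tw\Br\to\Tw\cP$ induced by $\Br\to\cP$ are quasi-isomorphisms.
\end{corollary}

\begin{proof}
Let $f\colon\cQ_1\to\cQ_2$ be either map. By Theorem \ref{th:H}, it induces a quasi-isomorphism $\bar H_{\cQ_1}\to\bar H_{\cQ_2}$. Grade all objects by the \emph{size}, the total number of vertices in the trees. The pieces of a given size are finite-dimensional, all differentials raise the size by one, and the $\cQ_i$ are concentrated in positive sizes. Extend this grading to cones so that their differentials also raise the size by one.

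Suppose that $\cone(f)$ has no cohomology in sizes less than $r$. For $m\ge2$, the cone of $f^{\otimes m}$ is, up to quasi-isomorphism, an iterated extension of the complexes $\cQ_2^{\otimes a}\otimes\cone(f)\otimes\cQ_1^{\otimes b}$ with $a+b=m-1$. It therefore has no cohomology in sizes at most $r$. Filtering by length, we see that the same holds for the cone of $\bar H_{\cQ_1}/\cQ_1\to\bar H_{\cQ_2}/\cQ_2$. By the long exact sequence, $\cone(f)$ has no cohomology in size $r$, and induction completes the proof.
\end{proof}

\section{Deformation theory via Hochschild complexes}

Let $\cQ$ be a connected dg operad with a bialgebra structure, and let $H=H_\cQ$. For an $H$-bimodule $E$, consider the normalised Hochschild complex in the category of right $\cQ$-modules,
\[
\Hoch(E)=\prod_{p\ge0}\Hom_\cQ(\bar H^{\otimes p},E)[-p]\cong\prod_{p\ge0}\Hom_{\bS}(\bar\cC^{\otimes p},E)[-p].
\]
Here $\bar\cC$ is the part of $\cC$ of positive arity. The functor $\Hoch$ is exact.

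Let $M$ be an infinitesimal $\cQ$-bimodule with $M(0)=0$. The part $N_M$ of $H_{\cQ\oplus M}$ that is linear in $M$ is an $H$-bimodule. Since the product is a coalgebra map, the cochains $H^{\otimes p}\to N_M$ that are coderivations along the product $H^{\otimes p}\to H$ form a subcomplex
\[
G(M)\subset\Hoch(N_M)[1].
\]
This is a version of the Gerstenhaber--Schack complex \cite{GS} for a cofree coalgebra. A coderivation $\tilde f$ corresponds to its projection $f=\pi\tilde f$, so as a graded space
\[
G(M)=\prod_{p\ge1}\Hom_\cQ(\bar H^{\otimes p},M)[1-p].
\]

\subsection{Small models for deformation complexes}

Suppose that $\cQ=\cP$. We make $M$ into an $H$-bimodule using the right action $m\tl h$ and the trivial left action. We also make $M'$ into an $H$-bimodule: its elements are expressions $e(y)$ linear in an extra variable $y$, and $(heh')(y)=\pm e(y\tl h)\tl h'$. By \eqref{eq:prod}, the differential of $G(M)$ is the sum of the differential of $\Hoch(M)[1]$ and of the operator
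\[
\Theta f(h_0,\ldots,h_p)=\pm\,\pi(h_0)\tl\tilde f(h_1,\ldots,h_p),
\]
which comes from the first Hochschild face.

Let $D(M)\subset G(M)$ consist of the cochains that depend on their first argument only through its image under $\pi$. Since $\pi(h_0h_1)=\pi(h_0)\tl h_1$ for $h_0\in\bar H$, these cochains form a subcomplex of $\Hoch(M)[1]$ isomorphic to $\Hoch(M')$. The operator $\Theta$ takes values in $D(M)$. Hence $D(M)$ is also a subcomplex of $G(M)$, and we have an isomorphism of complexes
\begin{equation}\label{eq:quot}
G(M)/D(M)\cong\Hoch(M)[1]\big/\Hoch(M').
\end{equation}
The complex $G(M)$ does not change if $M$ is regarded as an infinitesimal bimodule over $\Br$.

The next proof identifies deformation complexes with derived maps out of the module of K\"ahler differentials; compare the description of operadic cotangent complexes by Harpaz and Hoang \cite{HH}.

\begin{theorem}\label{th:models}
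There are natural homotopy equivalences $\Def(\Br\to M)\simeq G(M)$ for infinitesimal $\Br$-bimodules, and $\Def(\cP\to M)\simeq D(M)$ for infinitesimal $\cP$-bimodules. Up to homotopy, they identify the restriction $\Def(\cP\to M)\to\Def(\Br\to M)$ with the inclusion $D(M)\subset G(M)$.
\end{theorem}

\begin{proof}
An infinitesimal $\cQ$-bimodule is a left module over the algebra $\cQ'$ in the category of right $\cQ$-modules, and the free one on a species $F$ is $\cQ'\otimes(F\circ\cQ)$. Each of our functors is $\Hom_{\bS}(F,-)$ with a natural differential. It is therefore corepresented by a quasi-free infinitesimal bimodule $R=\cQ'\otimes(F\circ\cQ)$. Filtering the generators by arity and bar degree shows that $R$ is cofibrant.

Taking modules $M$ on which $\cQ'$ acts through $\cQ'(0)=\kk$, we find that the complex $\kk\otimes_{\cQ'}R=F\circ\cQ$ is
\begin{itemize}
\item[--] for $\Def(\cQ\to-)$, the Koszul complex $\mathrm B\cQ\circ\cQ$ of the universal twisting morphism;
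\item[--] for $G$ and $\cQ=\Br$, the shifted reduced bar construction of the algebra $H_{\Br}$;
\item[--] for $D$, the one-sided bar construction of the right $H_\cP$-module $\cP$.
\end{itemize}
In each case the projection onto $X$ is a quasi-isomorphism. This follows from \cite[Sec.~6.5]{LV} in the first case, from Theorem \ref{th:H} in the second, and from Theorem \ref{th:free} in the third.

Let $\Omega_\cQ=\cQ'\otimes X$ be the infinitesimal bimodule spanned by the expressions $q(x_1,\ldots,\xi x_i,\ldots,x_n)$, where $\xi$ is a closed unary operation that is a derivation of all operations of $\cQ$. Each of our complexes with coefficients in $\Omega_\cQ$ contains $\xi\in\Hom_{\bS}(X,\Omega_\cQ)$ as a cocycle of degree zero. For $G$ and $D$, this says that a derivation of a $\cQ$-algebra $A$ induces a derivation of $H(A)$ commuting with $\partial$. We get a map $R\to\Omega_\cQ$. Filter both sides by the arity of the factor $\cQ'$; this filtration is finite in each total arity. The associated graded map is the tensor product of $\cQ'$ with the above projection onto $X$. Thus each $R$ is a cofibrant resolution of $\Omega_\cQ$, which proves the first assertion.

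The restriction and the inclusion are both natural in $M$ and preserve $\xi$. They are thus induced by lifts of the map $\Omega_{\Br}\to\Omega_\cP$ to the resolutions, and such lifts are unique up to homotopy.
\end{proof}

\subsection{A vanishing criterion}

\begin{theorem}\label{th:retract}
Let $\cQ$ be a connected dg operad with a bialgebra structure.
\begin{enumerate}
\item If $E$ is an $H_\cQ$-bimodule and $E^\alpha$ is acyclic, then $\Hoch(E)$ is acyclic.
\item If $M$ is an infinitesimal $\cQ$-bimodule and $\Tw M$ is acyclic, then $G(M)$ is acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the Hochschild complex of $H_{\Tw\cQ}$ with coefficients in $E^\alpha$, made of continuous right $\Tw\cQ$-linear cochains:
\[
\Hoch(E^\alpha)\cong\prod_{p,n\ge0}\Hom_{\bS_n}\bigl(\bar\cC^{\otimes p}(n),E^\alpha(n)\bigr)[-p].
\]
Apart from the differential of $E^\alpha$, each term of its differential evaluates a cochain on fewer arguments or on fewer letters, and never on more of either. Indeed, the product does not increase the length, and the coderivation $\partial$ kills $1$ and the variables, so it strictly decreases the length of elements of $\cC\subset H_{\Tw\cQ}$. The filtration by $n+p$ is complete, and its associated graded complex carries only the differential of $E^\alpha$. Hence $\Hoch(E^\alpha)$ is acyclic.

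We claim that $\Hoch(E)$ is a retract of this complex. Setting $\alpha=0$ gives a chain map $\Hoch(E^\alpha)\to\Hoch(E)$. In the other direction, a cochain $f$ induces by functoriality a right $\Tw\cQ$-linear cochain $\hat f$ of the dg algebra $(\widehat H,d)$ with values in $(\widehat E,d)$, and $f\mapsto\hat f$ is a chain map. Compose it with the usual map that twists Hochschild cochains by a Maurer--Cartan element:
\[
f^\alpha(h_1,\ldots,h_p)=\sum\pm\hat f(\alpha,\ldots,\alpha,h_1,\alpha,\ldots,\alpha,h_p,\alpha,\ldots,\alpha).
\]
The sum is over all insertions of $\alpha$, and it converges in $\widehat E$. The result is a chain map $\Hoch(E)\to\Hoch(E^\alpha)$, and $f^\alpha$ reduces to $f$ at $\alpha=0$. This proves (1).

For (2), take $E=N_M$. Both maps preserve coderivations. For the second map, this holds because $\alpha$ is primitive and $\hat f$ is normalised: in a coproduct of $\hat f(\ldots,\alpha,\ldots)$, only the terms in which $\alpha$ stays inside $\hat f$ survive. Thus $G(M)$ is a retract of the complex of coderivations
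\[
\prod_{p\ge0}\Hom_{\bS}(\bar\cC^{\otimes p},\Tw M)[1-p].
\]
Here the same filtration leaves only the differential of $\Tw M$, so this complex is acyclic.
\end{proof}

\section{Deformation complex of an enriched pre-Lie operad}

We first treat the map to the associative operad. For $\cP=\PL$, the following result is proved in \cite{DK} by a direct calculation.

\begin{theorem}\label{th:Ass}
The deformation complex of the map $\cP\to\Ass$ is acyclic.
\end{theorem}

\begin{proof}
By Theorem \ref{th:models}, we may work with $D(\Ass)$. The bimodule $\Ass'$ is spanned by the words that contain $y$ once, and the words starting with $y$ span a sub-bimodule $U=y\cdot\uAss$. The operations $v\tl h$ with $h\in H^{\ge2}$ vanish in $\Ass$, so
\[
\Theta f(y,h_1,\ldots,h_p)=\pm\,y\,f(h_1,\ldots,h_p).
\]
Therefore the cochains with values in $U$ form a subcomplex of $D(\Ass)$, and the quotient is $\Hoch(\Ass'/U)$. The complex $(\Ass')^\alpha$ is the part linear in $y$ of the complex $(V,\delta)$ of Theorem \ref{th:homotopy} for the operad $\Ass$. By that theorem, $(\Ass'/U)^\alpha$ is acyclic, so the quotient is acyclic by Theorem \ref{th:retract}.

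Now let $f(y,h_1,\ldots,h_p)=y\,g(h_1,\ldots,h_p)$. The first two Hochschild faces of $f$ in $G(\Ass)$ are both equal to $y\,\pi(h_1)\,g(h_2,\ldots,h_{p+1})$, so they cancel. The subcomplex is thus $\Hoch(\uAss)$, where $\uAss$ has the usual right action and the trivial left action. Its twisted version is $\kk1\oplus(\widehat{\Ass},\delta)$ with $1\mapsto-\alpha$. This is acyclic by Theorem \ref{th:homotopy}, and Theorem \ref{th:retract} applies again.
\end{proof}

For a connected dg operad $\cQ$ with a surjection onto $\Ass$, let $\Der_{/\Ass}(\cQ)$ be the dg Lie algebra of those derivations of a connected quasi-free model of $\cQ$ that take values in the kernel of the map to $\Ass$. By Theorem \ref{th:Ass}, the cohomology of $\Der_{/\Ass}(\cP)$ consists of all homotopy derivations of $\cP$ modulo re-scaling. We can now prove the general theorem; recall that $\Br$ is a model of $\Tw\cP$.

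\begin{theorem}\label{th:main}
For every Hopf cooperad $\cC$ as in Section \ref{sec:bialg}, there is a homotopy fibre sequence
\[
\Def(\cP\to\cP)\longrightarrow\Def(\Br\to\Br)\longrightarrow\Def(\Br\to\Ass),
\]
where the second map is induced by $\Br\to\cP\to\Ass$. Moreover, the dg Lie algebras $\Der_{/\Ass}(\cP)$ and $\Der_{/\Ass}(\Br)$ are quasi-isomorphic.
\end{theorem}

\begin{proof}
Let $K$ and $K_{\Br}$ be the kernels of the maps from $\cP$ and $\Br$ to $\Ass$. For the first assertion, it suffices to show that the three maps
\[
\Def(\cP\to\cP)\leftarrow\Def(\cP\to K)\rightarrow\Def(\Br\to K)\leftarrow\Def(\Br\to K_{\Br})
\]
are quasi-isomorphisms. For the first one, this is Theorem \ref{th:Ass}.

For the second one, by Theorem \ref{th:models} and \eqref{eq:quot} it is enough to show that $\Hoch(K)$ and $\Hoch(K')$ are acyclic. The twisted complexes of the $H_\cP$-bimodules $\cP$ and $\cP'$ are the parts of $(V,\delta)$ of degrees zero and one in $y$. By Theorems \ref{th:homotopy} and \ref{th:H}, their cohomology is $\kk\alpha$ and $y\tl\uAss$, respectively. This description holds for every $\cC$, in particular for the operad $\Ass$, and the map $\cP\to\Ass$ matches the representatives. Hence $K^\alpha$ and $(K')^\alpha$ are acyclic, and Theorem \ref{th:retract}(1) applies.

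The third map is surjective with kernel $\Def(\Br\to J)\simeq G(J)$, where $J$ is the kernel of $\Br\to\cP$. The complex $\Tw J$ is acyclic by Corollary \ref{cor:TwBr}, so Theorem \ref{th:retract}(2) applies.

Finally, choose connected quasi-free models $\widetilde\Br\subset\widetilde\cP$ of the map $\Br\to\cP$, the second obtained from the first by adjoining generators. Let $\widetilde K_{\Br}$ and $\widetilde K$ be the kernels of their maps to $\Ass$. The fibre product of
\[
\Der(\widetilde\cP,\widetilde K)\rightarrow\Der(\widetilde\Br,\widetilde K)\leftarrow\Der(\widetilde\Br,\widetilde K_{\Br})
\]
is the dg Lie algebra of compatible pairs of derivations. The kernels vanish in arity one, so up to a shift these two arrows model the second and third maps above. Both are thus quasi-isomorphisms, and the first is surjective. So both projections from the fibre product are quasi-isomorphisms of dg Lie algebras.
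\end{proof}

\section{Deformation complex of the brace operad}\label{sec:brace}

In this section $\cC=\uAss^*$, so that $\cP=\Brace$ and $H(V)$ is the tensor coalgebra. We write its words as $a_1|\cdots|a_n$.

\subsection{Little disks}

Let $\iota\colon\cE_1\to\cE_2$ be the inclusion of the first two layers of the Barratt--Eccles operad. Here $\cE_1=\Ass$, and $\iota$ models the inclusion $E_1\to E_2$ of chain operads of little disks. The space $\cE_2(r)$ is spanned by the non-degenerate sequences of permutations $(w_0,\ldots,w_d)$ in which each pair of letters changes its order at most once. The suspension morphism $\sigma$ of \cite{BF} maps $\cE_2$ to an operadic suspension of $\cE_1$. It sends such a sequence to $w_d$ times the sign of $(w_0(1),\ldots,w_d(1))$ if the latter is a permutation of $\{1,\ldots,r\}$, and to zero otherwise.

We use the main theorem of \cite{F}: for appropriate operadic suspensions $\cA_n$ of $\cE_n$, there are quasi-isomorphisms from the cobar constructions of the cooperads $\cA_n^*$ to the operads $\cE_n$, which intertwine the dual of $\sigma\colon\cA_2\to\cA_1$ with $\iota$.

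\begin{theorem}\label{th:disks}
There is a homotopy fibre sequence
\[
\Def(\Brace\to\Brace)\longrightarrow\Def(E_2\to E_2)\longrightarrow\Def(E_1\to E_2),
\]
where the second map is the restriction.
\end{theorem}

\begin{proof}
We first identify the arrow $\Br\to\Ass$ with $\sigma$, ignoring operadic suspensions. The quotient of $\Br$ by the dg ideal generated by the operations $\{\alpha;a_1,\ldots,a_n\}$, $n\ge3$, is the Gerstenhaber--Voronov operad, that is, the second layer $\mathcal X_2$ of the surjection operad \cite{GV,MS}. The quotient map is a quasi-isomorphism, since both cohomology operads are the Gerstenhaber operad on the same binary generators \cite{DW2,MS}. Table reduction is a quasi-isomorphism $\cE_2\to\mathcal X_2$ \cite{BF}.

Our map to $\Ass$ factors through $\mathcal X_2$. There it sends the surjection $(i_1,\ldots,i_r,\ldots,i_1)$, which is a linear tree, to $\pm x_{i_1}\cdots x_{i_r}$, and it kills all other surjections. The coefficient of that surjection in the table reduction of $(w_0,\ldots,w_{r-1})$ is $1$ if $w_j(1)=i_{j+1}$ for all $j$ and $w_{r-1}=(i_r,\ldots,i_1)$, and is $0$ otherwise. In $\cE_2$ the second condition follows from the first: for $a<b$, the letters $i_a$ and $i_b$ have already changed their order between $w_{a-1}$ and $w_{b-1}$. Thus the surjections $\cE_2\to\mathcal X_2\to\Ass$ and $\sigma$ have the same kernel, and differ by an automorphism of the target.

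By Theorem \ref{th:main}, it remains to identify the map $\Def(\cA_2\to\cA_2)\to\Def(\cA_2\to\cA_1)$ with the restriction. We use the symmetry of convolution algebras, as in \cite[Th.~2.2]{DK}. Fresse's quasi-isomorphisms are Maurer--Cartan elements $\kappa_n\in\prod_r(\cA_n(r)\otimes\cE_n(r))^{\bS_r}$ with $(\sigma\otimes1)\kappa_2=(1\otimes\iota)\kappa_1$. Consider the map
\[
\sigma\otimes1\colon\prod_r(\cA_2(r)\otimes\cE_2(r))^{\bS_r}\longrightarrow\prod_r(\cA_1(r)\otimes\cE_2(r))^{\bS_r}
\]
between the complexes twisted by $\kappa_2$ and by its image. If we read tensors as maps $\cA_n^*\to\cE_2$, it is the restriction along $\iota$. If we read them as maps $\cE_2^*\to\cA_n$, it is the map induced by $\sigma$ on the coefficients, because the transpose of a Koszul twisting morphism between connected objects with finite-dimensional components is Koszul.
\end{proof}

\subsection{Graph cohomology}

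Let $\kk=\mathbb R$. Denote by $\mathrm{GC}_2^2$ Kontsevich's complex of connected graphs with at least bivalent vertices, loops allowed, and put $\cV=\mathbb R\oplus H^\bullet(\mathrm{GC}_2^2)$, with the first summand in degree zero. We write $\widehat S^{\ge m}$ for the part of the completed graded symmetric algebra made of products of at least $m$ factors. We need two results.

Willwacher \cite{W} proved that $\cV^i=0$ for $i<-1$, that $\cV^{-1}$ is spanned by the one-vertex loop $\ell$, that $\cV^0\cong\grt=\mathbb R\oplus\grt_1$ is the Grothendieck--Teichm\"uller Lie algebra, and that
\[
H^\bullet(\Def(E_2\to E_2))\cong\widehat S^{\ge1}(\cV[-3])[2].
\]
Turchin and Willwacher proved the algebraic Cerf lemma \cite[Th.~2]{TW}. In the precise form established in that paper, it states that
\[
H^\bullet(\Def(E_1\to E_2))\cong\widehat S^{\ge1}(\cV[-2])[1],
\]
and that the restriction maps the generators isomorphically onto the generators and sends products of two or more generators to zero.

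\begin{theorem}\label{th:graphs}
Over $\mathbb R$, there is an isomorphism of graded vector spaces
\[
H^\bullet(\Def(\Brace\to\Brace))\cong\widehat S^{\ge2}(\cV[-3])[2]\oplus\widehat S^{\ge2}(\cV[-2]).
\]
In particular, $H^i=0$ for $i\le1$, $\dim H^2=1$, and $H^3\cong\grt\oplus\grt$. The statements about degrees at most two hold over every field of characteristic zero.
\end{theorem}

\begin{proof}
In the long exact sequence of Theorem \ref{th:disks}, the two summands are the kernel and the shifted cokernel of the restriction. In the first summand, $\ell$ is a generator of degree two, so the lowest terms are $\ell^2$ in degree two and $\ell\cdot\cV^0$ in degree three. In the second summand, $\ell$ has degree one, so $\ell^2=0$ and the lowest terms are $\ell\cdot\cV^0$ in degree three.

Over any $\kk$, the deformation complex is $\Hom_{\mathbb Q}(Z,\kk)$ for one and the same rational complex $Z$. So a cohomology group of finite dimension over $\mathbb R$ has the same dimension over $\kk$.
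\end{proof}

\subsection{The universal deformation}\label{sec:family}

We now integrate the class in $H^2$. The square of the antipode of $H(V)$ is a unipotent automorphism, and we shall use its logarithm to make $H(V)$ a braided Hopf algebra.

Let $V$ be a $\kk[t]$-module with arbitrary multilinear operations $v\tl(a_1|\cdots|a_n)=\{v;a_1,\ldots,a_n\}$. Let $H$ be its tensor coalgebra over $\kk[t]$, with coproduct $\Delta$. Suppose that $L$ is a coderivation of $H$ with components $L_n\colon V^{\otimes n}\to V$, $n\ge2$. Modules with a locally nilpotent operator $L$ form a braided monoidal category, in which $L$ acts on tensor products by the Leibniz rule. Its braiding and twist are
\[
\beta=\tau\circ\exp(t\,L\otimes L),\qquad\theta=\exp(tL^2),
\]
where $\tau$ is the flip. Thus $H\otimes H$ is a conilpotent coalgebra with coproduct $(1\otimes\beta\otimes1)(\Delta\otimes\Delta)$. Let $\mu\colon H\otimes H\to H$ be the coalgebra map with projection \eqref{eq:prod}. Define $S$ recursively by $\mu(S\otimes1)\Delta=\epsilon$, and put $\phi=S^2\theta^{-1}$.

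None of these maps increases the length. The length-preserving part of $\mu$ is the shuffle product, so $\phi-1$ decreases the length. On words of length $n$, the map $\phi$ involves only the $L_m$ with $m<n$, because $L$ kills letters and enters only through $L\otimes L$ and $L^2$. Hence there is a unique $L$ with
\[
\pi L=\pi\log\phi,
\]
and each $L_n$ is a universal expression in the braces with coefficients in $\kk[t]$. We fix this $L$. The operad $\Brace_t$ over $\kk[t]$ is defined by the identities
\begin{equation}\label{eq:relt}
(v\tl h)\tl h'=v\tl\mu(h,h').
\end{equation}
At $t=0$, these are the identities of $\Brace$.

For example, $S(a|b)=b|a+\{a;b\}$, so $L(a|b)=-[a,b]$. The identities in which $h$ or $h'$ is a single letter do not change. The product $\mu(a|b,c|d)$ acquires the one extra term $t\,[c,d]\,|\,[a,b]$, which gives the identity displayed in the introduction.

\begin{theorem}\label{th:family}
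The components of $\Brace_t$ are free $\kk[t]$-modules with the basis of labelled planar rooted trees. This deformation is non-trivial modulo $t^2$. Every deformation of $\Brace$ over $\kk[[u]]$ is isomorphic to one obtained from it by a substitution $t=t(u)\in u\kk[[u]]$.
\end{theorem}

\begin{proof}
For the first assertion, the proof of Theorem \ref{th:free} applies once we know that $\mu$ is associative in every $\Brace_t$-algebra. We prove by induction on $n$ that, on tensors of total length at most $n$, the map $\mu$ is associative and commutes with $L$. All identities below are understood on such tensors.

Assume the claim for lengths less than $n$. The recursion for $S$ shows that $S$ commutes with $L$ in those lengths. When a tensor is braided past another one, either the other one is a scalar, or the first has length less than $n$. Therefore $\beta$ is natural with respect to $\mu$ and $S$ in total length at most $n$. It follows that $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ are coalgebra maps. Their projections agree by \eqref{eq:relt}, so $\mu$ is associative. The usual convolution argument for braided Hopf algebras \cite{M} uses only the bialgebra axioms and this naturality, and gives
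\[
S\mu=\mu\beta(S\otimes S),\qquad\Delta S=(S\otimes S)\beta\Delta .
\]
The map $\eta=L\mu-\mu L$ is a coderivation along $\mu$ that vanishes in lengths less than $n$. So it takes values in $V$, and $L\eta=0$. Also $\eta L=0$, since $L$ decreases the length. Hence $L^2\mu=\mu L^2$. On $H\otimes H$ we have $\exp(tL^2)=\beta^2(\theta\otimes\theta)$, and so
\[
\theta\mu=\mu\beta^2(\theta\otimes\theta),\qquad\Delta\theta=\beta^2(\theta\otimes\theta)\Delta .
\]
Together, these identities give $\phi\mu=\mu(\phi\otimes\phi)$ and $\Delta\phi=(\phi\otimes\phi)\Delta$. Thus $\log\phi$ is both a derivation and a coderivation. It has the same projection as $L$, so it equals $L$, and the induction is complete.

Suppose that the deformation is trivial modulo $t^2$. Then some operations $v\tl h+t\,g(v,h)$ in $\Brace\otimes\kk[t]/(t^2)$ satisfy \eqref{eq:relt}. For $h=a|b$ and $h'=c|d$, the coefficient of $t$ gives the equality
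\[
g(v\tl h,h')+g(v,h)\tl h'-g(v,hh')-v\tl\tilde g(h,h')=\{v;[c,d],[a,b]\}
\]
in $\Brace(5)$, where $\tilde g(h,h')$ is the sum of all ways to replace one brace in $hh'$ by $g$. Subtract the same equality with $h$ and $h'$ exchanged, and take the coefficient of the tree $\{v;\{c;d\},\{a;b\}\}$. On the right it equals $1$.

In this tree, $a$ is adjacent to $b$, $c$ is adjacent to $d$, and no edge joins $\{a,b\}$ to $\{c,d\}$. In all trees of the first term on the left, the two letters of $h$ are children of $v$. In all trees of the second term, the two letters of $h'$ are leaves. In the third term, the contributions of plain shuffles cancel in the subtraction. All remaining trees, including those of the fourth term, have an edge joining $\{a,b\}$ to $\{c,d\}$. So the coefficient on the left is $0$, a contradiction.

By Theorem \ref{th:graphs}, the class of our deformation spans $H^2$. If a deformation over $\kk[[u]]$ is identified with $\Brace_{t(u)}$ modulo $u^n$, then modulo $u^{n+1}$ the two differ by a class in $H^2$. Adding a multiple of $u^n$ to $t(u)$ removes that class, and the last assertion follows by induction.
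\end{proof}

\section{Applications and further results}

\subsection{Pre-Lie algebras, higher braces, and long knots}

For $\cC=\uCom^*$, the map $\Lie\to\Br$ is a quasi-isomorphism by \cite[Th.~5.1]{DK} and Corollary \ref{cor:TwBr}. Theorem \ref{th:main} therefore deduces the rigidity of $\PL$ from that of the maps $\Lie\to\Lie$ and $\Lie\to\Ass$. This links the two main theorems of \cite{DK}, which are proved there separately.

Between the brace and the pre-Lie cases lie the cohomology cooperads $\cC_n$ of the unital little $n$-disks operads. Let $\mathsf e_n=H_\bullet(E_n)$.

\begin{corollary}
For $n\ge2$ and $\cP=\PL_{\cC_n}$, there is a homotopy fibre sequence
\[
\Def(\cP\to\cP)\longrightarrow\Def(\mathsf e_{n+1}\to\mathsf e_{n+1})\longrightarrow\Def(\Ass\to\mathsf e_{n+1}).
\]
For $n\ge3$, the $i$-th cohomology of the last term is the reduced homology in degree $-i-1$ of the space of long knots modulo immersions in $\mathbb R^{n+1}$.
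\end{corollary}

\begin{proof}
By \cite{CW}, Tamarkin's morphism is a quasi-isomorphism from a suspension of the minimal model of $\mathsf e_{n+1}$ to $\Br$. It sends the bracket to the bracket, and every other generator to zero or to a corolla with at least two leaves. So $\Br\to\Ass$ is equivalent to the composite of the projection onto $\Lie$ with $\Lie\to\Ass$. The Koszul dual of this map is $\Ass\to\Com\to\mathsf e_{n+1}$, and we conclude by Theorem \ref{th:main} and the Koszul duality of deformation complexes \cite[Th.~2.2]{DK}. The last term is the shifted reduced Hochschild complex of the multiplicative operad $\mathsf e_{n+1}$, which computes the stated homology by \cite{LTV}.
\end{proof}

\subsection{Lie elements}

At the end of \cite{DK}, it is asked for which Hopf cooperads the degree zero cohomology of $\Tw(\PL_\cC)$ is the Lie operad. Theorem \ref{th:H} settles this for cooperads concentrated in degree zero.

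\begin{corollary}
If $\cC$ is concentrated in degree zero, then $H^0(\Tw(\PL_\cC))\cong\Lie$ if and only if $\cC(2)\ne0$.
\end{corollary}

\begin{proof}
The complexes involved vanish in negative degrees. By Theorem \ref{th:H}, the cocycles of degree zero in $\Tw\cP\subset H_{\Tw\cP}$ are the elements of $\uAss\subset H_\cP$ that are primitive in $H_\cP$. If $\cC(2)\ne0$, choose a linear form on it with value $1$ on the unit. The corresponding binary coproduct restricts to the usual coproduct of the tensor algebra, whose primitive elements are the Lie elements. If $\cC(2)=0$, the cocompositions with $\cC(0)$ give unital algebra maps $\cC(2)\to\cC(n)$ for all $n\ge2$. Then all these components vanish, $\cP=\Ass$, and $H^0(\Tw\cP)=\Ass$.
\end{proof}

\end{document}
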